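\documentclass[10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{a4wide}
\usepackage{hyperref}

\newenvironment{paragr}[1][]{\refstepcounter{subsubsection}\noindent\textbf{\thesubsubsection.\ #1}}{\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\rc}{\mathcal{R}}
\newcommand{\og}{\mathfrak{o}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\be}{\beta}
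\newcommand{\eps}{\varepsilon}
\newcommand{\eul}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Counting Hitchin bundles of fixed determinant:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaudouard expressed the number of stable twisted Hitchin bundles of fixed determinant on a curve over a finite field through the numbers of Hitchin bundles on its cyclic \'etale covers. His proof rests on the fundamental lemma and on a support theorem for perverse sheaves, and it requires a large characteristic. We prove his formula in every characteristic by a direct count. We use only Riemann--Roch, Serre duality, Harder--Narasimhan filtrations and classical properties of abelian $L$-functions. The argument also covers the canonical twist, for which the formula was conjectured.
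\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Counting Hitchin bundles}

\begin{paragr}
We work on a smooth projective curve $C$ of genus $g$, geometrically connected over $\Fq$, with a divisor $D$ of degree $>2g-2$. A Hitchin bundle $(E,\theta)$ consists of a vector bundle $E$ and a map $\theta:E\to E(D)$. Fix coprime integers $n\geq1$ and $e$, and a line bundle $\be$ of degree $e$. We write $M_n^e(C,D)$ for the finite set of isomorphism classes of stable Hitchin bundles of rank $n$ and degree $e$, and $M_n^\be(C,D)$ for the subset where $\det E\simeq\be$. These are the sets of $\Fq$-points of the corresponding moduli spaces \cite{Nit}.
\end{paragr}

\begin{paragr}
Let $P$ be the Picard group of $C$, written additively, and $P^0$ its subgroup of degree $0$. Let $Q^1$ be the set of characters $\chi:P\to\CC^\times$ such that $\chi^n=1$ and $\chi(\alpha)=1$ for some $\alpha$ of degree $1$. For $\chi\in Q^1$ of order $d_\chi$, the Lang isogeny provides a cyclic \'etale cover $C_\chi\to C$ of degree $d_\chi$: it is the cover attached to $\chi$ by class field theory. Let $D_\chi$ be the pull-back of $D$, and put
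\[
n_\chi=n/d_\chi,\qquad r_\chi=n(n-n_\chi)/2,\qquad \tilde\be=\be+\tfrac{n(n-1)}2D\in P .
\]

\begin{theorem}\label{thm:main}
In every characteristic,
\begin{equation}\label{eq:main}
|M_n^\be(C,D)|=\frac1{|P^0|}\sum_{\chi\in Q^1}\frac{q^{r_\chi\deg D}}{d_\chi}\,\chi(\tilde\be)^{-1}\,|M^e_{n_\chi}(C_\chi,D_\chi)|.
\end{equation}
\end{theorem}

Applied to $C\otimes\mathbb F_{q^m}$ for $m\geq 1$, this is the key theorem of Chaudouard's paper \cite[\S\,1.1.4]{Cha25}, in the general form given in \cite[\S\,6.2.6]{Cha25}. It is proved there when the characteristic exceeds $\max(n,\,3+n(2g-2)+n(n-1)\deg D)$. Chaudouard conjectured that this bound is unnecessary, and that the formula remains true for the canonical divisor. A short complement to our proof settles the second conjecture as well.

\begin{theorem}\label{thm:canonical}
Formula \eqref{eq:main} also holds, in every characteristic, when $D$ is a canonical divisor.
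\end{theorem}
\end{paragr}

\begin{paragr}
The closed formula of \cite[\S\,1.1.5]{Cha25} for trace-free Hitchin bundles comes from \eqref{eq:main} by splitting off the trace and inserting the theorem of Mozgovoy and O'Gorman \cite{MO}. It therefore holds whenever the characteristic does not divide $n$.
\end{paragr}

\subsection{About the proof}

\begin{paragr}
In \cite{Cha25}, formula \eqref{eq:main} is deduced from a comparison of perverse sheaves on the Hitchin base. That comparison needs the decomposition theorem, a Severi inequality, two support theorems and Ng\^o's fundamental lemma \cite{Ngo}. The closely related conjecture of Hausel and Thaddeus \cite{HT} was proved by $p$-adic integration and Tate duality in \cite{GWZ}, and by support theorems and vanishing cycles in \cite{MaS}. All these arguments compare Hitchin fibres. Ours computes the total count directly; it neither uses nor recovers the fibrewise statements.
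\end{paragr}

\begin{paragr}
By Fourier inversion, $|M_n^\be(C,D)|$ is determined by the residues at $t=1$ of the logarithms of generating series twisted by the characters $\psi$ of $P/nP$. The series have to be truncated in order to converge. The proof then has three steps.
\begin{enumerate}
\item The residue does not depend on the truncation (Proposition \ref{prop:truncation}).
\item For a suitable truncation, the series is an explicit sum over Young diagrams, with one $L$-factor for each box (Corollary \ref{cor:hook}).
\item If $\psi$ has order $d$, the residue involves these factors only through their products over $d$ consecutive boxes of a column. So it only involves $\prod_{i=1}^d L(\psi^i,x)$ (Proposition \ref{prop:residue}).
\end{enumerate}
For $\psi=\chi\in Q^1$ this last product is the zeta function of $C_\chi$, which explains why the covers appear.
\end{paragr}

\begin{paragr}[Remarks.] ---
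Several ideas come from earlier work on the untwisted count, and we reprove them in the form we need. The Harder--Narasimhan product and the passage to nilpotent fields by Serre duality follow Mozgovoy and Schiffmann \cite{MoS}; for the latter see also \cite{Cha15}. The reduction to chains is found in \cite{Sch,CL} and builds on \cite{GHS}. Products over boxes go back to \cite{HRV}. Proposition \ref{prop:chains} is a relative of Schiffmann's formula \cite{Sch} and of the Gindikin--Karpelevich formula.

That a regular factor such as our $G$ does not affect the pole was discovered by Mellit \cite{Mel}, who proved it with Macdonald polynomials. We use difference equations instead. Lemma \ref{lem:difference} adapts the approach of \cite{GSWZ} to the admissible series of Kontsevich and Soibelman, and indices are split modulo $d$ as in \cite{GZ}. The closest recent work is \cite{Cha26}, which computes the untwisted nilpotent terms of the trace formula over number fields by means of zeta integrals and truncated Eisenstein series.

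To our knowledge, the new points are the change of truncation, which replaces the theory of Eisenstein series by a short induction, and the use of the twisted series to obtain \eqref{eq:main}.
\end{paragr}

\subsection{Organisation of the article}

\begin{paragr}
Sections \ref{sec:trunc}, \ref{sec:nil} and \ref{sec:pole} carry out the three steps in turn. Section \ref{sec:compare} deduces a formula for $|M_n^\be(C,D)|$ and then proves Theorems \ref{thm:main} and \ref{thm:canonical}.
\end{paragr}

\section{Truncated counts}\label{sec:trunc}

\subsection{Conventions}

\begin{paragr}
Let $K$ be a canonical divisor, and put
\[
\ell=\deg D,\qquad A=\oc(D-K),\qquad p=\deg A=\ell-(2g-2).
\]
In Sections \ref{sec:trunc}--\ref{sec:pole} we only assume $p\geq0$. Sums over bundles, with or without extra structure, run over isomorphism classes. The \emph{mass} of a family of classes is the sum of the numbers $1/|\Aut|$. The Euler form is
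\[
\eul EF=\dim\Hom(E,F)-\dim\Ext^1(E,F)=(1-g)\rk E\rk F+\rk E\deg F-\deg E\rk F .
\]
For a vector bundle, $E\leq\nu$ means that all its Harder--Narasimhan slopes are $\leq\nu$. This property passes to subsheaves and to extensions.

The \emph{slopes of a Hitchin bundle} are those of its Harder--Narasimhan filtration by $\theta$-stable subbundles. There are finitely many semistable Hitchin bundles of given rank and degree. When rank and degree are coprime, they are stable with automorphism group $\Fq^\times$. See \cite{Nit}, \cite[\S\,2]{MoS} and \cite[\S\,3]{MO} for these standard facts.
\end{paragr}

\begin{paragr}[$L$-functions.] ---
We identify a number $x\in\CC^\times$ with the homomorphism $x^{\deg}:P\to\CC^\times$. For a homomorphism $\om:P\to\CC^\times$, put $L(\om)=\sum_\Delta\om(\Delta)$, the sum being over effective divisors. We use three classical results, see \cite[Chapters VII and XIII]{Wei} and, for the last one, also \cite{Arm}.
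\begin{itemize}
\item[(L1)] For $\psi$ of finite order, $L(\psi x)$ converges absolutely for $|x|<q^{-1}$ and is a rational function of $x$. On the disc $|x|\leq q^{-1}$ it has no zero, and it has a pole exactly where $\psi x=q^{-1}$. Such a pole is simple.
\item[(L2)] For $\chi\in Q^1$, the curve $C_\chi$ is geometrically connected and its zeta function is $\prod_{i=1}^{d_\chi}L(\chi^ix)$.
\item[(L3)] The class of $K$ lies in $2P$ (Hecke's theorem).
\end{itemize}
\end{paragr}

\subsection{The Harder--Narasimhan product}

\begin{paragr}
We begin by counting extensions.

\begin{lemma}\label{lem:HN}
Let $(E',\theta')$ and $(E'',\theta'')$ have ranks $r'$ and $r''$, every slope of the first being larger than every slope of the second. The Hitchin bundles having a Harder--Narasimhan step isomorphic to the first, with quotient isomorphic to the second, have mass
\[
q^{\ell r'r''}\,|\Aut(E',\theta')|^{-1}|\Aut(E'',\theta'')|^{-1}.
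\]
\end{lemma}

\begin{proof}
The step is canonical, so we must show that the groupoid of extensions has mass $q^{\ell r'r''}$. Consider
\[
\partial:\Ext^1(E'',E')\to\Ext^1(E'',E'(D)),\qquad \xi\mapsto\theta'\xi-\xi\theta''.
\]
An extension of bundles with class $\xi$ carries a field inducing $\theta'$ and $\theta''$ if and only if $\partial\xi=0$. These fields then form a torsor under $\Hom(E'',E'(D))$. By Serre duality, the cokernel of $\partial$ is dual to the space of morphisms $(E'\otimes A,\theta')\to(E'',\theta'')$, which is zero by the condition on slopes. The mass is therefore
\[
|\ker\partial|\,\frac{|\Hom(E'',E'(D))|}{|\Hom(E'',E')|}=q^{\eul{E''}{E'(D)}-\eul{E''}{E'}}=q^{\ell r'r''}.\qedhere
\]
\end{proof}

From now on we fix an integer $N\geq n$. Up to tensoring by line bundles, there are finitely many semistable Hitchin bundles of rank $\leq N$. The lemma thus shows that
\begin{equation}\label{eq:growth}
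\text{the Hitchin bundles of rank $\leq N$ with slopes in $(-m,0]$ have mass $O(m^N)$.}
\end{equation}
\end{paragr}

\begin{paragr}[Generating series.] ---
Let $\psi$ be a character of $P/nP$, let $0<t<1$ and put $\om=\psi t$. Series in the variable $T$ are taken modulo $T^{N+1}$, and $[T^n]$ denotes the coefficient of $T^n$. Put $T^E=\om(\det E)^{-1}T^{\rk E}$. For a bounded function $f$ on Hitchin bundles with slopes $\leq0$, put
\[
\int f=\sum_{(E,\theta)}f(E,\theta)\,\frac{q^{-\ell(\rk E)^2/2}\,T^E}{|\Aut(E,\theta)|}.
\]
This converges absolutely by \eqref{eq:growth}. For an interval $I\subset(-\infty,0]$, let $Z_I$ be the integral of the characteristic function of the Hitchin bundles with all slopes in $I$, the zero bundle included. Put $Z=Z_{(-\infty,0]}$. For a series $Z'$ with constant term $1$ depending on $\om$, write
\[
\Res_\psi(Z')=\lim_{t\to1}n(1-t)\,[T^n]\log Z'.
\]

\begin{proposition}\label{prop:fourier}
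The limits $\Res_\psi(Z)$ exist, and with $\kappa=(q-1)q^{\ell n^2/2}/n$ we have
\[
|M_n^\be(C,D)|=\frac{\kappa}{|P^0|}\sum_{\psi^n=1}\psi(\be)\Res_\psi(Z).
\]
\end{proposition}

\begin{proof}
Lemma \ref{lem:HN} gives $Z=\prod_{\nu\leq0}Z_{\{\nu\}}$. For any rational $\nu$, form the semistable series $Z_{\{\nu\}}$ with coefficients in the group algebra $\CC[P]$, by writing the basis element $\det E$ in place of $\om(\det E)^{-1}$. For $\gamma\in P$ of degree $n\nu$, let $b(\gamma)$ be the coefficient of $\gamma\,T^n$ in its logarithm. Then
\[
[T^n]\log Z=\sum_{\deg\gamma\leq0}b(\gamma)\psi(\gamma)^{-1}t^{-\deg\gamma}.
\]
Tensoring by line bundles shows that $b$ factors through $P/nP$. A class modulo $nP$ has $|nP^0|$ elements in every $n$-th degree. Hence
\[
\Res_\psi(Z)=|nP^0|\sum_{\gamma\in P/nP}b(\gamma)\psi(\gamma)^{-1}.
\]
Since $|P/nP|\cdot|nP^0|=n|P^0|$, we get $\sum_\psi\psi(\be)\Res_\psi(Z)=n|P^0|\,b(\be)$. Finally, no nonzero bundle of rank $<n$ has slope $e/n$, so $b(\be)=q^{-\ell n^2/2}|M_n^\be(C,D)|/(q-1)$.
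\end{proof}
\end{paragr}

\subsection{Changing the truncation}

\begin{paragr}
A \emph{truncation} is a bounded function $W$ on vector bundles of rank $\leq N$ such that $W(0)=1$, $W(E)=0$ unless $E\leq0$, and
\begin{equation}\label{eq:local}
W(E)=W(E')+O(q^{-m})\quad\text{for every subbundle $E'\subset E$ with $E/E'\leq-m$.}
\end{equation}
The estimate is uniform in $E$, $E'$ and $m\geq0$. We put $Z^W=\int W$.

\begin{proposition}\label{prop:truncation}
For every truncation $W$, the coefficients of $\log Z^W-\log Z$ are bounded for $0<t<1$. In particular $\Res_\psi(Z^W)=\Res_\psi(Z)$.
\end{proposition}

\begin{proof}
Let $(E,\theta)$ have slopes $\leq0$, and let $E_m$ be the step of its Harder--Narasimhan filtration that collects the slopes $>-m$. Then $E_0=0$ and
\[
W(E)=1+\sum_{m\geq1}\bigl(W(E_m)-W(E_{m-1})\bigr).
\]
By the finiteness used for \eqref{eq:growth}, there is a constant $m_0$ such that the vector bundle $E_m/E_{m-1}$ is always $\leq m_0-m$. So the $m$-th term is $O(q^{-m})$. It depends only on $(E_m,\theta)$. Let $\Theta_m$ be its integral over the Hitchin bundles with slopes in $(-m,0]$. Lemma \ref{lem:HN} gives
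\[
Z^W=Z+\sum_{m\geq1}\Theta_mZ_{(-\infty,-m]},\qquad\text{that is,}\qquad \frac{Z^W}Z=1+\sum_{m\geq1}\frac{\Theta_m}{Z_{(-m,0]}}.
\]
By \eqref{eq:growth}, the coefficients of $\Theta_m$ are $O(m^Nq^{-m})$ and those of $1/Z_{(-m,0]}$ grow at most polynomially in $m$, uniformly in $t$. Thus $Z^W/Z$ has bounded coefficients. Its constant term is $1$, so its logarithm has bounded coefficients too.
\end{proof}
\end{paragr}

\begin{paragr}[Choice of a truncation.] ---
Define functions $w_j$ on vector bundles by $w_0(0)=1$, $w_0(F)=0$ for $F\neq0$, and
\begin{equation}\label{eq:w}
w_j(F)=q^{-\eul F\oc}\sum_{u\in\Hom(F,\oc)}w_{j-1}(\ker u).
\end{equation}

\begin{lemma}\label{lem:w}
The function $w_j$ vanishes in rank $>j$, and it is a truncation on bundles of rank $\leq j$.
\end{lemma}

\begin{proof}
We argue by induction, the case $j=0$ being trivial. Clearly $w_j(0)=1$. If $w_j(F)\neq0$, then $F$ is an iterated extension of $j$ subsheaves of $\oc$, so $\rk F\leq j$ and $F\leq0$. Fix an effective divisor $\Delta$ of degree $>2g-2$. For such $F$ we have $H^0(F(K-\Delta))=0$, whence
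\[
q^{-\eul F\oc}|\Hom(F,\oc)|=|H^0(F(K))|\leq q^{j\deg\Delta}.
\]
So $w_j$ is bounded.

Now let $\rk F\leq j$ and $F/F'\leq-m$. To prove \eqref{eq:local} we may assume $m>2g$ and $F'\neq F$. We may also assume $F'\leq0$, since otherwise $w_j(F)=w_j(F')=0$. As $\Ext^1(F/F',\oc)=0$, every map $F'\to\oc$ has exactly $q^{\eul{F/F'}\oc}$ extensions to $F$. Therefore
\[
w_j(F)-w_j(F')=q^{-\eul F\oc}\sum_{u\in\Hom(F,\oc)}\bigl(w_{j-1}(\ker u)-w_{j-1}(F'\cap\ker u)\bigr).
\]
For $u\neq0$ the difference is $O(q^{-m})$ by induction, because $\ker u$ has rank $\leq j-1$ and $\ker u/(F'\cap\ker u)$ embeds in $F/F'$. The term $u=0$ contributes $O(q^{-\eul F\oc})$, which is $O(q^{-m})$ because $\deg F\leq-m$.
\end{proof}

A \emph{pair} $(E,\varphi)$ will mean a vector bundle with a map $\varphi:E\to E\otimes A^{-1}$. From now on, $W(E)$ denotes the average of $w_N(\ker\varphi)$ over all $\varphi\in\Hom(E,E\otimes A^{-1})$ if $E\leq0$, and $0$ otherwise.

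\begin{lemma}\label{lem:W}
The function $W$ is a truncation.
\end{lemma}

\begin{proof}
Only \eqref{eq:local} needs proof, and we may assume $E\leq0$. Since $E$ has at most $N$ slopes, there is $\nu\in[-m,-m+2gN]$ such that none lies in $(\nu,\nu+2g]$. By Serre duality the Harder--Narasimhan filtration splits there: $E=E_1\oplus E_2$, where $E_1$ has slopes $>\nu$ and $E_2\leq\nu$. Every $\varphi$ preserves $E_1$, the restriction $\varphi\mapsto\varphi_1=\varphi|_{E_1}$ is a surjective linear map, and $\ker\varphi/\ker\varphi_1$ embeds in $E_2$. Lemma \ref{lem:w} gives $W(E)=W(E_1)+O(q^{-m})$.

Since $\Hom(E_1,E/E')=0$, we have $E'=E_1\oplus(E'\cap E_2)$. The same argument then gives $W(E')=W(E_1)+O(q^{-m})$.
\end{proof}
\end{paragr}

\section{Nilpotent pairs}\label{sec:nil}

\subsection{From pairs to chains}

\begin{paragr}
For $E$ of rank $r$, Riemann--Roch and Serre duality give
\[
|\Hom(E,E(D))|=q^{(\ell+1-g)r^2}\,|\Hom(E,E\otimes A^{-1})|.
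\]
Consequently
\begin{equation}\label{eq:dual}
Z^W=\sum_{(E,\varphi),\ E\leq0}w_N(\ker\varphi)\,\frac{q^{p(\rk E)^2/2}\,T^E}{|\Aut(E,\varphi)|}.
\end{equation}
Let $Z^\nil$ be the part of this sum where $\varphi$ is nilpotent. If $p>0$, then $Z^\nil=Z^W$, because the coefficients of the characteristic polynomial of $\varphi$ lie in the spaces $H^0(A^{-i})=0$.
\end{paragr}

\begin{paragr}
Let $\la=(\la_1\geq\la_2\geq\cdots)$ be a partition. A \emph{chain} of type $\la$ is a sequence of vector bundles $F_1\supset F_2\supset\cdots$ with $\rk F_i=\la_i$; the inclusions need not be saturated. A nilpotent pair defines the chain
\[
F_i=(\ker\varphi^i/\ker\varphi^{i-1})\otimes A^{i-1},
\]
the inclusions being induced by $\varphi$. If $F_1\leq0$, then $E\leq0$. So the condition $E\leq0$ can be dropped from the definition of $Z^\nil$.

\begin{lemma}\label{lem:pairs}
The nilpotent pairs whose chain is isomorphic to a given chain $F_\bullet$ of type $\la$ have mass
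\[
q^{-\sum_i\eul{F_{i+1}}{F_i}-p\sum_{i<j}\la_i\la_j}\,|\Aut F_\bullet|^{-1}.
\]
\end{lemma}

We deduce this from the following count, which will be used again.

\begin{lemma}\label{lem:diagram}
In the diagram of vector bundles
\[
\begin{CD}
0@>>>F^\flat@>>>E^\flat@>>>Q^\flat@>>>0\\
@.@VVV@VVV@VVV@.\\
0@>>>F@>>>E@>>>Q@>>>0,
\end{CD}
\]
fix the exact top row and the two outer vertical maps, the right one being injective. The groupoid of ways to complete it to a commutative diagram with exact rows has mass $q^{\eul{Q^\flat}F-\eul QF}$.
\end{lemma}

\begin{proof}
The middle map exists if and only if the class of $E$ has a prescribed image under $\Ext^1(Q,F)\to\Ext^1(Q^\flat,F)$. This map is onto because $C$ is a curve. For each such class, the middle maps form a torsor under $\Hom(Q^\flat,F)$, and the automorphism group of the extension is $\Hom(Q,F)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pairs}]
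Let $(Q,\bar\varphi)$ be the pair induced on $Q=E/F_1$. Its chain is $(F_{i+1}\otimes A^{-1})_{i\geq1}$, and $\bar\varphi$ gives an exact sequence
\[
0\to F_2\to Q\otimes A\to Q^\flat\to0\qquad\text{with }Q^\flat\subset Q.
\]
Fix $(Q,\bar\varphi)$ and the inclusion $F_2\subset F_1$. To give $(E,\varphi)$ is then to give an extension $E$ of $Q$ by $F_1$, together with a map $Q\otimes A\to E$ which induces the inclusions $F_2\subset F_1$ and $Q^\flat\subset Q$. Indeed such a map is injective, so the resulting $\varphi$ has kernel $F_1$. By Lemma \ref{lem:diagram}, these data have mass $q$ to the power
\[
\eul{Q^\flat}{F_1}-\eul Q{F_1}=-\eul{F_2}{F_1}-p\la_1\rk Q.
\]
We conclude by induction on the number of parts of $\la$.
\end{proof}
\end{paragr}

\subsection{Counting chains}

\begin{paragr}
Suppose $\la_1\leq N$. The Young diagram of $\la$ has rows of lengths $\la_i$ and columns of lengths $\mu_1\geq\dots\geq\mu_N\geq0$. The box in row $i$ and column $k$ is denoted by $(i,k)$.

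For the sake of the induction, each row gets its own weight $\om_i=\psi_it_i$, with $\psi_i$ of finite order and $0<t_i<1$. Consider the sum over chains of type $\la$
\[
I_N(\la,\om_\bullet)=\sum_{F_\bullet}\frac{w_N(F_1)}{|\Aut F_\bullet|}\prod_{i\geq1}q^{-\eul{F_{i+1}}{F_i}}\,\om_i(\det F_i)^{-1}.
\]
To the columns and rows we attach the homomorphisms
\[
z_k=q^k\om_1\cdots\om_{\mu_k},\qquad y_i=q^{\la_i+1}\om_1\cdots\om_{i-1}.
\]
Finally, put
\[
c(z)=q^{g-1}\frac{L(q^{-1}z)}{L(z)},\qquad G(z_1,\dots,z_N)=\sum_{\sigma\in\mathfrak S_N}\ \prod_{k'<k,\ \sigma(k')>\sigma(k)}c(z_{k'}/z_k).
\]
By (L1), all the values of $c$ that occur are finite, and $c(q^{-1})=0$.

\begin{proposition}\label{prop:chains}
For every $N\geq0$, the sum $I_N(\la,\om_\bullet)$ converges absolutely and
\[
I_N(\la,\om_\bullet)=q^{(g-1)\sum\la_i^2}\;G(z_1,\dots,z_N)\prod_{(i,k)\in\la}L(z_k/y_i).
\]
\end{proposition}

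\begin{proof}
We use induction on $N$; for $N=0$ both sides are $1$. Absolute convergence follows from the same computation with $|\om_i|$ in place of $\om_i$, since all terms are then nonnegative.

Expand $w_N(F_1)$ by \eqref{eq:w} as a sum over $u:F_1\to\oc$. Put $F_i'=F_i\cap\ker u$, $M_i=u(F_i)$ and $M_0=\oc$. Let $j\geq0$ be the last index with $M_j\neq0$. There are effective divisors $\Delta_1,\dots,\Delta_j$ such that
\[
M_i=\oc(-\Delta_1-\dots-\Delta_i)\qquad(i\leq j).
\]
The type $\la'$ of $F'_\bullet$ is obtained by shortening the first $j$ rows of $\la$ by one, and only $\la_1'\leq N-1$ contributes. In other words, $\la'$ is $\la$ with column $k=\la_{j+1}+1$ deleted, and $j=\mu_k$. The values of $k$ that occur are the $k\in\{1,\dots,N\}$ with $k=1$ or $\mu_{k-1}>\mu_k$.

Fix $k$, the chain $F'_\bullet$ and the $\Delta_i$. We rebuild $(F_\bullet,u)$ by choosing the extensions $F_i$ of $M_i$ by $F_i'$, with the maps $F_{i+1}\to F_i$, for $i=j,\dots,1$ in turn. These maps are automatically injective. By Lemma \ref{lem:diagram}, the choices have mass $\prod_{i\geq1}q^{\eul{M_{i+1}}{F_i'}-\eul{M_i}{F_i'}}$. The total exponent of $q$ is thus
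\begin{multline*}
-\eul{F_1}{M_0}+\sum_{i\geq1}\bigl(\eul{M_{i+1}}{F_i'}-\eul{M_i}{F_i'}-\eul{F_{i+1}}{F_i}\bigr)\\
=-\sum_{i\geq1}\eul{F'_{i+1}}{F'_i}-\sum_{i=1}^j\bigl(\eul{F_i}{M_{i-1}}+\eul{M_i}{F_i'}\bigr)-\eul{F_{j+1}}{M_j},
\end{multline*}
where we used $\eul{F_{i+1}}{F_i}=\eul{F'_{i+1}}{F'_i}+\eul{M_{i+1}}{F'_i}+\eul{F_{i+1}}{M_i}$. By Riemann--Roch,
\begin{align*}
\eul{F_i}{M_{i-1}}+\eul{M_i}{F_i'}&=(2\la_i-1)(1-g)+\la_i\deg\Delta_i\qquad(1\leq i\leq j),\\
\eul{F_{j+1}}{M_j}&=(k-1)\Bigl(1-g-\sum_{i\leq j}\deg\Delta_i\Bigr)-\deg F'_{j+1}.
\end{align*}
Moreover $\prod_{i\leq j}\om_i(M_i)^{-1}=\prod_{i\leq j}(\om_i\cdots\om_j)(\Delta_i)$. So the sum over $\Delta_i$ equals $L(q^{k-1-\la_i}\om_i\cdots\om_j)=L(z_k/y_i)$. Let $\om'_\bullet$ be $\om_\bullet$ with $\om_{j+1}$ replaced by $q^{-1}\om_{j+1}$; this absorbs the term $\deg F'_{j+1}$. The contribution of $k$ is then
\begin{equation}\label{eq:step}
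q^{(g-1)(k-1+\sum\la_i^2-\sum\la_i'^2)}\;I_{N-1}(\la',\om'_\bullet)\prod_{i=1}^{\mu_k}L(z_k/y_i).
\end{equation}

The column parameters of $(\la',\om'_\bullet)$ are the $q^{-1}z_{k'}$ with $k'\neq k$. Its row parameters are the $q^{-1}y_i$, except in row $j+1$, whose parameter remains $y_{j+1}=z_k$. Hence each box of $\la'$ has the same $L$-factor as the corresponding box of $\la$, except for the boxes $(j+1,k')$ with $k'<k$. For these, $L(z_{k'}/z_k)$ becomes $L(q^{-1}z_{k'}/z_k)$. By induction, \eqref{eq:step} is $q^{(g-1)\sum\la_i^2}$ times the product over the boxes of $\la$ in the statement, times
\[
G(z_1,\dots,\widehat{z_k},\dots,z_N)\prod_{k'<k}c(z_{k'}/z_k).
\]
This expression vanishes when $\mu_{k-1}=\mu_k$, since then $z_{k-1}/z_k=q^{-1}$. We may therefore sum over all $k\in\{1,\dots,N\}$. Sorting permutations by $k=\sigma^{-1}(1)$ shows that the sum is $G(z_1,\dots,z_N)$.
\end{proof}
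\end{paragr}

\begin{paragr}
A box $s=(i,k)$ has arm $a(s)=\la_i-k$ and leg $l(s)=\mu_k-i$. For $a\geq 0$ and a homomorphism $z:P\to\CC^\times$, put
\[
B_a(z)=q^{\ell(a+1/2)}\,z(A)\,L(q^{-a-1}z).
\]

\begin{corollary}\label{cor:hook}
With $T_1=T/\om(A)$, we have
\[
Z^\nil=\sum_{\la,\ \la_1\leq N}T_1^{|\la|}\;G(q\om^{\mu_1},\dots,q^N\om^{\mu_N})\prod_{s\in\la}B_{a(s)}(\om^{l(s)+1}).
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:pairs}, then Proposition \ref{prop:chains} with all $\om_i=\om$. We have $z_k/y_i=q^{-a(s)-1}\om^{l(s)+1}$. The exponents of $q$ add up to
\[
\frac p2|\la|^2-p\sum_{i<j}\la_i\la_j+(g-1)\sum_i\la_i^2=\frac\ell2\sum_i\la_i^2=\ell\sum_s\bigl(a(s)+\tfrac12\bigr).
\]
Finally $\om(\det E)^{-1}=\om(A)^{\sum(i-1)\la_i}\prod_i\om(\det F_i)^{-1}$, and $\sum_i(i-1)\la_i=\sum_sl(s)$.
\end{proof}
\end{paragr}

\section{The pole at $t=1$}\label{sec:pole}

\subsection{A lemma on difference equations}

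\begin{paragr}
We now regard $t$ as an indeterminate. Let $\og\subset\CC(t)$ be the ring of functions regular at $1$, and $\rc\subset\CC(x_1,\dots,x_N,t)$ the ring of functions regular at $(1,\dots,1)$. Fix $d\geq1$. For $R\in\rc$ and $v\in\NN^N$, put $R[v]=R(t^{dv_1},\dots,t^{dv_N},t)\in\og$. Let $\mathbf e_1,\dots,\mathbf e_N$ be the standard basis of $\NN^N$.

\begin{lemma}\label{lem:difference}
Let $R_1,\dots,R_N\in\rc$, and let $S=\sum_vs_vY^v\in\CC(t)[[Y_1,\dots,Y_N]]$ satisfy $s_0=1$ and
\[
(1-t^{d(v_r+1)})\,s_{v+\mathbf e_r}=R_r[v]\,s_v\qquad\text{for all $v$ and $r$.}
\]
\begin{enumerate}
\item For every $R\in\rc$, the series $S^{-1}\sum_vR[v]s_vY^v$ has coefficients in $\og$.
\item Let $u_1,\dots,u_N\in\CC[[Y]]$ be the unique series with constant term $1$ such that $1-u_r=Y_rR_r(u_1,\dots,u_N,1)$. Then
\[
\lim_{t\to1}\ d\Bigl(\sum_rrv_r\Bigr)(1-t)\,[Y^v]\log S=-[Y^v]\sum_rr\log u_r.
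\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma_r$ be the substitution $Y_r\mapsto t^dY_r$, and put $U_r=\sigma_r(S)/S$. For $R\in\rc$, let $R(\sigma)$ be the operator $Y^v\mapsto R[v]Y^v$, and let $\tilde R=S^{-1}\circ R(\sigma)\circ S$. The map $R\mapsto\tilde R$ is a ring homomorphism, and $\tilde x_r=U_r\sigma_r$. The recurrence says that $(1-\sigma_r)S=Y_rR_r(\sigma)S$, that is,
\begin{equation}\label{eq:U}
1-U_r=Y_r\tilde R_r(1).
\end{equation}

Suppose that the coefficients of all the $U_r$ in degrees $<m$ lie in $\og$, which is true for $m=1$. Work modulo the terms of degree $\geq m$. The operators $\tilde x_r$ preserve the finite free $\og$-module $V$ spanned by the monomials of degree $<m$. On $V/(1-t)V$ they act as multiplication by $\bar U_r=U_r|_{t=1}$. So for a polynomial $R$, the operator $\tilde R$ preserves $V$ and reduces to multiplication by $R(\bar U,1)$. If $R(1,\dots,1)\neq0$, this reduction is invertible, hence $\tilde R$ is invertible on $V$. It follows that for \emph{every} $R\in\rc$, the operator $\tilde R$ preserves $V$ and reduces to multiplication by $R(\bar U,1)$. By \eqref{eq:U}, the coefficients of $U_r$ in degree $m$ lie in $\og$.

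This induction proves assertion 1, since the series in question is $\tilde R(1)$. Setting $t=1$ in \eqref{eq:U} shows that $\bar U_r=u_r$. Finally $[Y^v]\log U_r=(t^{dv_r}-1)[Y^v]\log S$. Multiply by $r$, sum over $r$ and let $t\to1$ to obtain assertion 2.
\end{proof}
\end{paragr}

\subsection{Computation of the residue}

\begin{paragr}
For a sequence of functions $f=(f_0,\dots,f_{N-1})$ and $1\leq k<b\leq N+1$, put
\[
h^f_{kb}=f_{b-k-1}/f_{b-k}\quad(b\leq N),\qquad h^f_{k,N+1}=f_{N-k}.
\]
Suppose that the $f_a$ are rational functions of $x$, that $f_0$ has at most a simple pole at $1$, and that the other $f_a$ are finite and nonzero at $1$. Then
\[
R^f_r(x_1,\dots,x_N)=(1-x_r)\prod_{k\leq r<b}h^f_{kb}(x_kx_{k+1}\cdots x_{b-1})\qquad(1\leq r\leq N)
\]
is regular at $(1,\dots,1)$. The equations $1-u_r=X^rR_r^f(u_1,\dots,u_N)$ have a unique solution with $u_r\in1+X\CC[[X]]$. We define
\[
\Phi_m(f)=-[X^m]\sum_rr\log u_r.
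\]
Multiplying all the $f_a$ by a constant $\gamma\neq 0$ multiplies $R_r^f$ by $\gamma^r$. Hence $\Phi_m(\gamma f)=\gamma^m\Phi_m(f)$. Note that the rule $\Phi_m$ makes no reference to the curve.

To a finite group $H$ of characters of $P$ we attach the sequence
\begin{equation}\label{eq:fH}
f^H_a(x)=\prod_{\xi\in H}q^{\ell(a+1/2)}\,x^p\,L(q^{-a-1}\xi x).
\end{equation}
By (L1), it satisfies the conditions above.
\end{paragr}

\begin{paragr}
We write $\langle\psi\rangle$ for the group generated by $\psi$.

\begin{proposition}\label{prop:residue}
If $\psi$ has order $d$ dividing $n$, then
\[
\Res_\psi(Z^\nil)=\psi(D)^{n(n-1)/2}\,\Phi_{n/d}(f^{\langle\psi\rangle}).
\]
\end{proposition}

\begin{proof}
We start from Corollary \ref{cor:hook}. Put $\mu_{N+1}=0$, and parametrise $\la$ by the numbers $m_r=\mu_r-\mu_{r+1}$ of rows of length $r$. For the boxes of column $k$ with arm $b-k-1$, the number $l+1$ runs from $\mu_k-\mu_{b-1}+1$ to $\mu_k-\mu_b$. Therefore
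\begin{equation}\label{eq:regroup}
\prod_{s\in\la}B_{a(s)}(\om^{l(s)+1})=\prod_{1\leq k<b\leq N+1}\ \prod_{j=1}^{m_k+\dots+m_{b-1}}h^B_{kb}(\om^j).
\end{equation}
Write $x_{kb}=x_k\cdots x_{b-1}$. By (L1), the function $h^B_{kb}(\om^jx_{kb})$ belongs to $\rc$ unless $b=k+1$ and $d$ divides $j$. In that case its product with $1-t^jx_k$ belongs to $\rc$. Also $c(q^{k-b}\om^jx_{kb})\in\rc$ for all $j$.

Let $s_v$ be the value of \eqref{eq:regroup} at $m=dv$, and let $S=\sum s_vY^v$. Since $\om^d=t^d$, the series $S$ satisfies the hypothesis of Lemma \ref{lem:difference} with
\[
R_r=(1-t^dx_r)\prod_{k\leq r<b}\ \prod_{j=1}^dh^B_{kb}(\om^jx_{kb})\in\rc.
\]
A general $m$ is uniquely of the form $dv+\eps$ with $\eps\in\{0,\dots,d-1\}^N$. The corresponding term of $Z^\nil$ is $T_1^{|\la|}R^\eps[v]\,s_v$, where
\[
R^\eps=G\Bigl(\bigl(q^k\om^{\eps_k+\dots+\eps_N}x_{k,N+1}\bigr)_{1\leq k\leq N}\Bigr)\prod_{k<b}\ \prod_{j=1}^{\eps_k+\dots+\eps_{b-1}}h^B_{kb}(\om^jx_{kb}).
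\]
This function belongs to $\rc$, because $\eps_k<d$ for all $k$.

Substitute $Y_r=T_1^{dr}$. By assertion 1 of the lemma, $Z^\nil/S$ has coefficients in $\og$. Its constant term is $1$, so its logarithm does not contribute to the residue, and $\Res_\psi(Z^\nil)=\Res_\psi(S)$.

At $t=1$ we have $T_1^d=T^d$. Moreover
\[
\prod_{j=1}^dB_a(\psi^jx)=\gamma f_a^{\langle\psi\rangle}(x),\qquad\text{where }\gamma=\psi(A)^{d(d+1)/2},
\]
so that $R_r|_{t=1}=R_r^f$ for $f=\gamma f^{\langle\psi\rangle}$. Summing assertion 2 over the $v$ with $d\sum rv_r=n$ gives
\[
\Res_\psi(S)=\Phi_{n/d}(\gamma f^{\langle\psi\rangle})=\psi(A)^{n(d+1)/2}\,\Phi_{n/d}(f^{\langle\psi\rangle}).
\]
With $n=dn'$, the difference $n(n-1)/2-n(d+1)/2=d\bigl(d\binom{n'}2-n'\bigr)$ is divisible by $d$. So the constant in front is $\psi(A)^{n(n-1)/2}$. The character $\psi^{n(n-1)/2}$ has trivial square, hence is trivial on $K$ by (L3). We may thus replace $A$ by $D$.
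\end{proof}
\end{paragr}

\section{Comparison of the counts}\label{sec:compare}

\subsection{Hitchin bundles of fixed determinant}

\begin{paragr}
Assume $p>0$, so that $Z^W=Z^\nil$. Combine Propositions \ref{prop:fourier}, \ref{prop:truncation} and \ref{prop:residue}, and replace $\psi$ by $\psi^{-1}$. Writing $d_\psi$ for the order of $\psi$, we obtain the following formula.

\begin{theorem}\label{thm:formula}
For any choice of $N\geq n$,
\begin{equation}\label{eq:formula}
|M_n^\be(C,D)|=\frac{(q-1)\,q^{\ell n^2/2}}{n\,|P^0|}\sum_{\psi^n=1}\psi(\tilde\be)^{-1}\,\Phi_{n/d_\psi}(f^{\langle\psi\rangle}).
\end{equation}
\end{theorem}
\end{paragr}

\subsection{Cyclic covers}\label{ssec:covers}

\begin{paragr}[Proof of Theorem \ref{thm:main}.] ---
We call \emph{roots of unity} the characters of finite order that are trivial on $P^0$, in accordance with our identification of $\eta$ and $\eta^{\deg}$. A character $\chi$ with $\chi^n=1$ lies in $Q^1$ if and only if $\chi(P)=\chi(P^0)$. Equivalently, $\langle\chi\rangle$ contains no root of unity other than $1$.

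Let $\chi\in Q^1$, and write $d=d_\chi$ and $n'=n_\chi$. Apply \eqref{eq:formula} to $(C_\chi,D_\chi)$ in rank $n'$, with the same $N$, and sum over all determinants of degree $e$. Only the roots of unity $\eta$ with $\eta^{n'}=1$ survive. On $C_\chi$ the numbers $\ell$ and $p$ become $d\ell$ and $dp$. So by (L2), the sequence \eqref{eq:fH} of the group $\langle\eta\rangle$ on $C_\chi$ equals the sequence of the group $\langle\chi\rangle\times\langle\eta\rangle$ on $C$. The analogue of $\tilde\be$ on $C_\chi$ has degree $\deg\tilde\be-\ell r_\chi$, and $r_\chi=n'^2d(d-1)/2$ is divisible by $n'$. Since $r_\chi+dn'^2/2=n^2/2$, we find
\[
\frac{q^{\ell r_\chi}}{d}\,|M^e_{n'}(C_\chi,D_\chi)|=\kappa\sum_{\eta^{n'}=1}\eta(\tilde\be)^{-1}\,\Phi_{n'/d_\eta}(f^{\langle\chi\rangle\times\langle\eta\rangle}).
\]
Thus both sides of \eqref{eq:main} are linear combinations of the numbers $\kappa\,\Phi_{n/|H|}(f^H)/|P^0|$, where $H$ runs over the groups of characters whose order divides $n$. The next lemma says that the coefficients agree, and this completes the proof.

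\begin{lemma}
Let $H$ be a group of characters of $P$ with $|H|$ dividing $n$. Then
\[
\sum_{\psi:\ \langle\psi\rangle=H}\psi(\tilde\be)^{-1}=\sum_{(\chi,\eta):\ \langle\chi\rangle\times\langle\eta\rangle=H}(\chi\eta)(\tilde\be)^{-1},
\]
where $\chi$ runs over $Q^1$ and $\eta$ over the roots of unity.
\end{lemma}

\begin{proof}
Let $H^0\subset H$ be the subgroup of roots of unity, let $k$ be its order and put $d=|H|/k$. In each term on the right, $\eta$ generates $H^0$ and $\chi$ has order $d$.

If $d$ and $k$ are coprime, then $H=H'\times H^0$, where $H'$ is the unique subgroup of order $d$. So $(\chi,\eta)\mapsto\chi\eta$ is a bijection between the two index sets.

Otherwise, let $s$ be a prime dividing $d$ and $k$, and let $\xi\in H^0$ have order $s$. Since $s^2$ divides $n$, the prime $s$ divides $n(n-1)/2$. Hence $\xi(\tilde\be)=\xi^e\neq1$. The map $(\chi,\eta)\mapsto(\chi\xi,\eta)$ permutes the index set on the right, because $(\chi\xi)^d=1$ and $\chi\xi$ agrees with $\chi$ on $P^0$. The map $\psi\mapsto\psi\xi$ permutes the generators of $H$, because $\xi$ is a power of $\psi^{dk/s}$ and every prime factor of $dk$ divides $dk/s$. Each sum is therefore equal to its product with $\xi(\tilde\be)^{-1}$, so both vanish.
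\end{proof}
\end{paragr}

\subsection{The canonical divisor}

\begin{paragr}[Proof of Theorem \ref{thm:canonical}.] ---
Let $D=K$. Then $A=\oc$, and in a pair $(E,\varphi)$ the map $\varphi$ is an endomorphism. For a monic irreducible polynomial $\pi\in\Fq[X]$, let $Z_\pi$ be the sum of $T^E/|\Aut(E,\varphi)|$ over the pairs with $E\leq0$ and $\pi(\varphi)$ nilpotent. The characteristic function $W_0$ of the condition $E\leq0$ is a truncation, and \eqref{eq:dual} holds for $Z^{W_0}$ with $w_N$ omitted. The primary decomposition of $\varphi$ gives
\[
Z^{W_0}=\prod_\pi Z_\pi,\qquad Z^W=Z^\nil\prod_{\pi\neq X}Z_\pi.
\]
For any of these series $Z'$, put $\Lambda(Z')=\sum_{\psi^n=1}\psi(\be)[T^n]\log Z'$. This function of $t$ only retains terms of rank $n$ with determinant in $\be+nP$.

If $\deg\pi=j>1$ and $E\neq0$, the finite local algebra $\Fq[\varphi]$ contains a copy of $\mathbb F_{q^j}$. Then $E$ is a direct image from $C\otimes\mathbb F_{q^j}$, so $j$ divides its rank and its degree. Hence $\Lambda(Z_\pi)=0$. For the $q$ polynomials of degree $1$ we have $Z_\pi=Z_X$. Thus
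\[
\Lambda(Z^{W_0})=q\Lambda(Z_X),\qquad\Lambda(Z^W)=\Lambda(Z^\nil)+(q-1)\Lambda(Z_X).
\]
By Proposition \ref{prop:truncation}, both left-hand sides are $\Lambda(Z)+O(1)$. It follows that $\Lambda(Z)=q\Lambda(Z^\nil)+O(1)$.

Propositions \ref{prop:fourier} and \ref{prop:residue} now give \eqref{eq:formula} with an extra factor $q$ on the right. The same factor appears for every $C_\chi$, since $D_\chi$ is again canonical. The argument of Subsection \ref{ssec:covers} therefore applies without change. \hfill$\square$
\end{paragr}

\end{document}
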